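\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{observation}{Observation}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\swap}{\mathrm{swap}}
\newcommand{\sweq}{\equiv_1^*}
\newcommand{\bdeq}{\equiv_1^\infty}
\newcommand{\bdleq}{\sqsubseteq_1^\infty}
\newcommand{\past}{\mathord{\downarrow}}

\title{Largest Abstract Processes of Structural Conflict Nets: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Largest Abstract Processes: A Direct Proof}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Van Glabbeek, Goltz and Schicke-Uffmann proved that a structural conflict net is
conflict-free exactly when it has a largest process up to the swapping equivalence of Best
and Devillers. We give a short, self-contained proof of both implications, for nets of any
cardinality and with arbitrary arc weights. Without conflicts, a finite process can be
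swapped into any maximal process one event at a time, because the first event to consume a
token needed by the new event already has the right label. With a conflict, two finite
processes disagree on the order in which transitions take tokens from some place, and no
swap can change that order. Neither part needs a diamond lemma, an auxiliary notion of run,
or the correspondence between processes and firing sequences.
\end{abstract}

\section{Introduction}

This paper concerns the question of when a place/transition system has only one complete
run. For \emph{structural conflict nets} the answer is known, and we give a simpler proof
of it.

Petri described the runs of a net by acyclic nets called \emph{processes} \cite{Pe77}, and
Goltz and Reisig extended these to nets with several tokens on a place \cite{GR83}. Their
\emph{GR-processes} record which token each transition consumes. A net that offers no real
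choice may therefore have many maximal GR-processes, and Goltz asked for a coarser notion
under which one complete run means absence of conflict \cite{Go86}. Best and Devillers
identify processes that differ by \emph{swapping} tokens on the same place \cite{BD87}; the
resulting classes are called \emph{BD-processes}. On general nets swapping can hide a
conflict. Van Glabbeek, Goltz and Schicke-Uffmann singled out the structural conflict nets,
in which transitions with a common preplace never fire in one step, and proved the
following \cite[Theorems 1 and 2]{GGS21}:
\begin{quote}
\emph{For a structural conflict net, being conflict-free is equivalent to having a largest
BD-process.}
\end{quote}

That a conflict excludes a largest BD-process is deduced in \cite{GGS21} from
\cite[Theorem 6]{GGS11a}. That result is about firing sequences, and the deduction passes
through three notions of run and the correspondences between them. The other implication
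was first proved by way of such runs as well \cite{GGS11b}. The simplest proof we know of
is the one in \cite{GGS21}. It establishes a diamond lemma up to swapping, takes a minimal
finite process outside the set of approximations of a maximal process, and moves the
offending transition along two ladders of diamonds until maximality is contradicted. A
sequel \cite{GGS22} extends this implication to all countable nets without binary
conflicts. It returns to firing sequences, has a more complicated proof, and does not cover
uncountable nets.

Our proof has one idea for each implication.
\begin{itemize}
\item In a structural conflict net, the events that take tokens from a given place are
  totally ordered, so their labels spell a word. Extending a process extends this word, and
  swapping leaves it unchanged. A conflict yields two words with no common extension.
\item If the net is also conflict-free, we perform the swaps on the maximal process itself.
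  To add an event to one of its prefixes, we look at a first event that consumes one of the
  required tokens. It must be an occurrence of the same transition, so swaps can hand it
  the remaining tokens too.
\end{itemize}
The second argument is a single induction, and it replaces the set of approximations, the
diamond lemma and both ladders. The first removes the need for runs and firing sequences.

Both have precedents. Moving an enabled transition to the front of a run is the classical
argument for persistent systems \cite{Ke75,LR78}, and our use of maximality is the one that
ends the proof of \cite[Theorem 2]{GGS21}. The words are a process version of the
projections used in trace theory \cite{DR95}. On firing sequences, the setting of
\cite{GGS11a}, their invariance says that transitions with a common preplace are never
exchanged, and we do not claim that idea as new. Our contribution is to carry out both
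arguments directly on GR-processes, where each takes a few lines. The elementary
observations and Lemmas~\ref{lem-conflict} and~\ref{lem-maximal} are known
\cite{BD87,GGS11a,GGS21}; we prove them so that no earlier result is assumed.

Sections~\ref{sec-nets}--\ref{sec-conflict} recall nets, processes and conflicts, with the
same meaning as in \cite{GGS21}. Sections~\ref{sec-onlyif} and~\ref{sec-if} prove the two
implications. Section~\ref{sec-unique} derives the stronger form
\cite[Theorem 3]{GGS21}, on the uniqueness of maximal GR-processes.

\section{Place/transition systems}\label{sec-nets}

A \emph{multiset} over $X$ is a function $X\to\mathbb{N}$. Sum, difference and inclusion
are taken pointwise, and $x\in A$ means $A(x)>0$. For a function $\pi$ and a set $C$, the
multiset $\pi(C)$ counts each $y$ as often as it has preimages in $C$.

\begin{definition}\rm
A \emph{net} $N=(S,T,F,M_0)$ has disjoint sets $S$ of \emph{places} and $T$ of
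\emph{transitions}, arc weights $F:(S\times T)\cup(T\times S)\to\mathbb{N}$, and an
\emph{initial marking} $M_0\in\mathbb{N}^S$. For $t\in T$ put $\pre{t}(s)=F(s,t)$ and
$\post{t}(s)=F(t,s)$. The multiset $\pre{t}$ of \emph{preplaces} must be finite and
non-empty, and $\post{t}$ must be finite.
\end{definition}

A finite non-empty multiset $G$ of transitions is \emph{enabled} at a marking
$M\in\mathbb{N}^S$ if $\sum_t G(t)\cdot\pre{t}\subseteq M$. A transition $t$ is enabled if
$\{t\}$ is, and \emph{firing} it leads to $M-\pre{t}+\post{t}$. A marking is
\emph{reachable} if finitely many firings lead to it from $M_0$. We fix a net $N$
throughout; $S$ and $T$ may have any cardinality.

\section{Processes}\label{sec-processes}

\subsection{GR-processes}

We call the places and transitions of a process \emph{conditions} and \emph{events}, to
keep them apart from those of $N$.

\begin{definition}\rm
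A \emph{(GR-)process} $P$ is an acyclic directed bipartite graph on conditions and events,
with a map $\pi$ that labels conditions by places and events by transitions. Write
$x\prec y$ if a non-empty path leads from $x$ to $y$. For an event $e$, write $\pre{e}$ and
$\post{e}$ for its sets of immediate predecessors and successors, which $e$ \emph{consumes}
and \emph{produces}. We require that
\begin{itemize}
\item each condition is produced by at most one event and consumed by at most one;
\item the set $I$ of \emph{initial} conditions, produced by no event, has $\pi(I)=M_0$;
\item each event $e$ has $\pi(\pre{e})=\pre{\pi(e)}$ and $\pi(\post{e})=\post{\pi(e)}$, and
  is preceded by only finitely many events.
\end{itemize}
$P$ is \emph{finite} if it has finitely many events. Its \emph{end} $P^\circ$ is the set of
conditions that no event consumes. An \emph{isomorphism} preserves arcs and labels.
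\end{definition}

\begin{definition}\rm
A \emph{prefix} $Q\leq P$ is given by a set of events of $P$ that contains, with each
event, all events preceding it. It consists of these events, the conditions they produce
and the initial conditions, with the arcs and labels of $P$. A process is \emph{maximal} if
it is a prefix of no other process.
\end{definition}

A path that ends in a prefix lies entirely in that prefix. For a finite set $X$ of nodes,
let $\past X$ be the least prefix containing $X$. Its events are those that belong to $X$
or precede a member of $X$, so it is finite.

If $C\subseteq P^\circ$ and $\pi(C)=\pre{t}$, we can \emph{extend $P$ by $t$}: add a new
event labelled $t$ that consumes $C$ and produces fresh conditions labelled according to
$\post{t}$.

\begin{observation}\label{obs-end}\rm\mbox{}
\begin{enumerate}
\item[(a)] The reachable markings are exactly the $\pi(R^\circ)$ with $R$ a finite process.
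\item[(b)] $P$ is maximal iff there are no $C\subseteq P^\circ$ and $t\in T$ with
  $\pi(C)=\pre{t}$.
\end{enumerate}
\end{observation}
\begin{proof}
(a) A process without events has $\pi(R^\circ)=M_0$, and every finite process arises from
such a process by repeated extension. Extending $R$ by $t$ is possible iff $t$ is enabled
at $\pi(R^\circ)$, and it changes this marking by firing $t$.

(b) Such $C$ and $t$ give an extension. Conversely, if $P$ is a proper prefix of $P'$, a
$\prec$-minimal event of $P'$ outside $P$ consumes only conditions of $P^\circ$. \qed
\end{proof}

\subsection{BD-processes}

\begin{definition}\rm
Let $p,q$ be equally labelled conditions of $P$ with $p\nprec q$ and $q\nprec p$. Then
$\swap(P,p,q)$ is $P$ with the outgoing arcs of $p$ and $q$ exchanged: the consumer of $p$,
if any, now consumes $q$ instead, and vice versa.
\end{definition}

\begin{observation}\label{obs-swap}\rm
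Let $p,q$ be equally labelled conditions of $P$.
\begin{enumerate}
\item[(a)] They can be swapped iff $p,q\in R^\circ$ for some finite prefix $R$ of $P$. In
  that case $\swap(P,p,q)$ is a process, and every such $R$ is a prefix of it.
\item[(b)] Swapping preserves maximality.
\item[(c)] If they can be swapped and lie in $D\leq P$, then
  $\swap(D,p,q)\leq\swap(P,p,q)$.
\end{enumerate}
\end{observation}
\begin{proof}
(a) If $p,q$ are unordered, take $R=\past\{p,q\}$. If $p,q\in R^\circ$, a path from one to
the other would lie in $R$, where neither has an outgoing arc. The arcs moved by the swap
lead out of $R$, and no arc leads into $R$. So $R$ is untouched, no cycle arises, and nodes
gain new predecessors only within $R$.

(b) The end changes at most by trading $p$ for $q$ or $q$ for $p$. These have the same
label, so Observation~\ref{obs-end}(b) applies.

(c) After the swap, the events of $D$ still consume only conditions of $D$, and their arcs
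are those of $\swap(D,p,q)$. \qed
\end{proof}

\begin{definition}\label{df-order}\rm
Let $\sweq$ be the equivalence relation on processes generated by swaps and isomorphisms.
Write $Q\bdleq P$ if for each finite $Q''\leq Q$ there are finite processes $Q',P'$ with
\[ Q''\leq Q'\sweq P'\leq P. \]
Write $Q\bdeq P$ if $Q\bdleq P$ and $P\bdleq Q$. A \emph{BD-process} is a $\bdeq$-class,
and the class of $P$ is the \emph{largest} BD-process if $Q\bdleq P$ for every process $Q$.
\end{definition}

The terminology is justified in \cite{GGS21}, where $\bdleq$ is shown to be a preorder
whose kernel is the equivalence of \cite{BD87}. Our proofs use only
Definition~\ref{df-order} itself.

\section{Conflicts}\label{sec-conflict}

\begin{definition}[\cite{Go86,GGS11a}]\rm\mbox{}
\begin{itemize}
\item A finite non-empty multiset $G$ of transitions is \emph{in conflict} at $M$ if $G$ is
  not enabled at $M$, although $G(t)\cdot\{t\}$ is enabled at $M$ for each $t\in G$. The
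  net is \emph{conflict-free} if this happens at no reachable marking.
\item $N$ is a \emph{structural conflict net} if $t$ and $u$ have no common preplace
  whenever the multiset $\{t,u\}$ is enabled at a reachable marking. The case $t=u$ is
  included.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem-conflict}\rm
A structural conflict net is conflict-free iff any two transitions that are enabled at the
same reachable marking and share a preplace are equal.
\end{lemma}
\begin{proof}
If the net is conflict-free and $t\neq u$ are enabled at a reachable $M$, then $\{t,u\}$ is
enabled at $M$, so $t$ and $u$ share no preplace. Conversely, assume the stated property,
and let $G(t)\cdot\{t\}$ be enabled at a reachable $M$ for each $t\in G$. Distinct members
of $G$ then share no preplace, so $G$ is enabled at $M$. \qed
\end{proof}

\section{A conflict rules out a largest BD-process}\label{sec-onlyif}

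In this section $N$ is a structural conflict net. For a place $s$, call an event $e$ an
\emph{$s$-event} if $s\in\pre{\pi(e)}$.

\begin{lemma}\label{lem-chain}\rm
The $s$-events of a process are totally ordered by $\prec$.
\end{lemma}
\begin{proof}
Suppose $e\neq f$ are unordered $s$-events. Then neither belongs to
$R=\past(\pre{e}\cup\pre{f})$, so $\pre{e}$ and $\pre{f}$ are disjoint subsets of
$R^\circ$. Hence $\{\pi(e),\pi(f)\}$ is enabled at the reachable marking $\pi(R^\circ)$.
This is impossible, as both transitions have the preplace $s$. \qed
\end{proof}

Each event has finitely many predecessors, so the labels of the $s$-events of $P$, read in
this order, form a finite or infinite word $w_s(P)$. If $Q\leq P$, then the $s$-events of
$Q$ come first, so $w_s(Q)$ is a prefix of $w_s(P)$.

\begin{lemma}\label{lem-word}\rm
If $P\sweq P'$ then $w_s(P)=w_s(P')$.
\end{lemma}
\begin{proof}
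Isomorphisms preserve $w_s$, so let $P'=\swap(P,p,q)$. By Observation~\ref{obs-swap}(a),
$p$ and $q$ lie in a common prefix $R$ of $P$ and $P'$. If the words differ, then by
Lemma~\ref{lem-chain} there are $s$-events with $e\prec f$ in $P$ and $f\prec e$ in $P'$.
If $e$ is in $R$, the path from $f$ to $e$ lies in $R$, so it also exists in $P$. If $e$ is
not in $R$, the path from $e$ to $f$ avoids $R$, and with it $p$ and $q$, so it also exists
in $P'$. Either way a process contains a cycle. \qed
\end{proof}

\begin{theorem}\label{thm-onlyif}\rm
If a structural conflict net has a largest BD-process, it is conflict-free.
\end{theorem}
\begin{proof}
Let the class of $P$ be largest. Let $t$ and $u$ share a preplace $s$ and be enabled at a
reachable marking, which we write as $\pi(R^\circ)$ with $R$ finite. Extending $R$ by $t$
gives a process $R_t$ with $w_s(R_t)=w_s(R)\,t$. Since $R_t\bdleq P$, we have
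$R_t\leq Q'\sweq P'\leq P$ for some $Q',P'$. By Lemma~\ref{lem-word}, $w_s(R)\,t$ is then a
prefix of $w_s(P)$. The same holds for $w_s(R)\,u$, so $t=u$. Now apply
Lemma~\ref{lem-conflict}. \qed
\end{proof}

\section{Without conflicts every maximal process is largest}\label{sec-if}

The next lemma is the core of the proof.

\begin{lemma}\label{lem-exchange}\rm
Let $N$ be a conflict-free structural conflict net, $P$ a maximal process and $Q$ a finite
process. Then finitely many swaps turn $P$ into a process with a prefix isomorphic to $Q$.
\end{lemma}
\begin{proof}
We use induction on the number of events of $Q$. If there are none, $Q$ is isomorphic to
the prefix of $P$ without events. Otherwise let $e$ be a $\prec$-maximal event of $Q$, and
let $Q_0$ be $Q$ without $e$ and $\post{e}$. Apply the induction hypothesis to $Q_0$. As
swaps preserve maximality and the nodes of $Q$ can be renamed, we may assume $Q_0\leq P$.
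Put $C=\pre{e}\subseteq Q_0^\circ$.

Since $P$ is maximal, some event of $P$ consumes a condition of $C$. Let $f$ be a
$\prec$-minimal such event, and let $R$ be the finite prefix of $P$ whose events are those
of $Q_0$ and those preceding $f$. No event of $R$ consumes a condition of $C$: those of
$Q_0$ because $C\subseteq Q_0^\circ$, the others by the choice of $f$. In particular $f$ is
not in $R$. Therefore
\[ C\cup\pre{f}\subseteq R^\circ \qquad\mbox{and}\qquad C\cap\pre{f}\neq\emptyset. \]
So $\pi(e)$ and $\pi(f)$ are enabled at the reachable marking $\pi(R^\circ)$ and share a
preplace. By Lemma~\ref{lem-conflict}, $\pi(e)=\pi(f)$.

It follows that $\pi(C)=\pi(\pre{f})$, so we can pair off the conditions of
$\pre{f}\setminus C$ with equally labelled conditions of $C\setminus\pre{f}$. Swap these
pairs one after another. They lie in $R^\circ$, so by Observation~\ref{obs-swap}(a) each
swap is allowed and keeps $R$, and hence $Q_0$, as a prefix. Afterwards $f$ consumes
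exactly $C$, and $Q_0$ together with $f$ and $\post{f}$ is a prefix isomorphic to $Q$. \qed
\end{proof}

For an example, let $a$ and $b$ each fire once and put a token on $s$, and let $c$ need a
token from $s$ and the only token of a place $r$; this is the net of
\cite[Fig.~1]{GGS21}. Suppose $c$ takes the token of $a$ in $P$, whereas $Q$ consists of
$b$ followed by $c$. In the last step of the induction, the token on $r$ leads us to the
$c$-event $f$ of $P$. The prefix $R$ contains $a$ and $b$, and one swap gives $f$ the token
of $b$.

\begin{lemma}[\cite{GGS11a}]\label{lem-maximal}\rm
Each process of a net is a prefix of a maximal one. In particular, maximal processes exist.
\end{lemma}
\begin{proof}
The union of a non-empty chain of processes is a process, because each event lies in a
member of the chain together with all its predecessors and the conditions it produces.
Apply Zorn's lemma.\footnote{We may work within a set of processes. Distinct events consume
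disjoint non-empty sets, so by induction on causal depth a process has at most
$|S|+\aleph_0$ nodes. Names can thus be drawn from a fixed set of larger cardinality, in
which fresh names never run out.} For the last claim, start from a process without events.
\qed
\end{proof}

\begin{theorem}\label{thm-if}\rm
In a conflict-free structural conflict net, $Q\bdleq P$ holds for every process $Q$ and
every maximal process $P$. Hence the net has a largest BD-process.
\end{theorem}
\begin{proof}
Let $Q''\leq Q$ be finite. By Lemma~\ref{lem-exchange}, finitely many swaps turn $P$ into a
process $P_1$ with a prefix $Q_1$ isomorphic to $Q''$. It remains to confine these swaps to
a finite prefix. They do not change the set of nodes, so we can take a finite $D\leq P$
that contains the events of $Q_1$ and all swapped conditions. By
Observation~\ref{obs-swap}(c), the same swaps turn $D$ into a prefix $D_1$ of $P_1$. It
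contains the events of $Q_1$, so $Q_1\leq D_1$. Renaming the nodes of $D_1$ gives a finite
$Q'$ with $Q''\leq Q'\sweq D\leq P$. Thus $Q\bdleq P$. A maximal $P$ exists by
Lemma~\ref{lem-maximal}, and its class is the largest BD-process. \qed
\end{proof}

\section{Uniqueness of maximal GR-processes}\label{sec-unique}

The formulation in terms of maximal GR-processes, due to \cite[Corollary 1]{GGS11a} and
\cite[Theorem 3]{GGS21}, now follows.

\begin{theorem}\rm
For a structural conflict net $N$ the following are equivalent.
\begin{enumerate}
\item[(i)] $N$ is conflict-free.
\item[(ii)] $N$ has exactly one maximal GR-process up to $\bdeq$.
\item[(iii)] $N$ has a largest BD-process.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Maximal processes exist, and by Theorem~\ref{thm-if} any two are related by
$\bdleq$ in both directions. This gives (ii).

Assume (ii), and let $P$ be maximal. Any process $Q$ is a prefix of a maximal process
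$Q^+$, and $Q^+\bdleq P$. Every finite prefix of $Q$ is one of $Q^+$, so $Q\bdleq P$. This
gives (iii).

Finally, (iii) implies (i) by Theorem~\ref{thm-onlyif}. \qed
\end{proof}

\section{Conclusion}

We have reproved, with no loss of generality, the characterisation of conflict-free
structural conflict nets from \cite{GGS21}. One implication rests on a word that swapping
preserves, the other on a single exchange step. The latter is explicit: it names the swaps
that embed a finite process $Q$ in a maximal one, and needs at most $|\pre{e}|-1$ of them
for each event $e$ of $Q$.

The exchange step relies on the first consumer of a required token having the right label.
This can fail in a conflict-free net where different transitions take tokens from one place
concurrently. The argument therefore does not settle the question, raised in \cite{GGS22},
of whether every uncountable conflict-free net has a largest BD-process.

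\end{document}
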